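\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\ps}{\,\mathrm{s}^{-1}}
\newcommand{\kms}{\,\mathrm{km/s}}
\begin{document}

\title{Constraining the String Gauge Field by Perihelion Precession\\ and the Mass of the Local Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A string gauge field that exerts a Lorentz-like acceleration $\vec v\times\vec\Omega$ has been proposed as an explanation of galaxy rotation curves. Planetary precessions were found to allow $|\Omega|\lesssim10^{-17}\ps$, with no clear conflict with the galactic values. We use the precessions to bound the coupling of the field to matter, and prove an inequality that converts a limit on the coupling into a limit on the local field. The inequality holds for any profile and any origin of the field, provided that the field obeys linear magnetostatics and that its energy gravitates. With the mass of the Local Group it gives $|\vec\Omega|<4\times10^{-20}\ps$ for the background in the solar system, including the uniform part that planetary ranging cannot detect. The limit is $7\times10^{-20}\ps$ if the field has the electric part required by Lorentz invariance. The part generated by the Milky Way is below $6\times10^{-25}\ps$, and the solar dipole at Mercury is below $4\times10^{-24}\ps$. The field strengths inferred for the Milky Way and for 22 other galaxies are all excluded.
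\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this paper is the string gauge field model of \cite{CKS}, in which stars feel a magnetic-like force in addition to the gravity of visible matter. Fits to 22 rotation curves require field strengths between $6\times10^{-18}$ and $10^{-15}\ps$ \cite{CX08,Xu}. Xu \cite{Xu} confronted the model with perihelion precessions, and the analysis was continued in \cite{CX13}. He obtained $|\Omega|\lesssim10^{-17}\ps$ in the solar system, resolved the field into a solar dipole and a Galactic background of $-2\times10^{-19}\ps$, and concluded that the model survives.

The strongest other limit that we know on a uniform force of this form is Iorio's limit on Coriolis-type effects \cite{Iorio10}. It corresponds at best to about $2\times10^{-18}\ps$, for one component. Such limits are hard to improve, because a uniform field leaves interplanetary distances unchanged at first order. We therefore take an indirect route, based on three assumptions.
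\begin{enumerate}
\item[(A1)] Every body has the same charge-to-mass ratio and feels the acceleration $\vec v\times\vec\Omega$.
\item[(A2)] A mass current $\vec j$ generates the field as an electric current generates a magnetic field:
\begin{equation}
\nabla^2\vec\Omega=-4\pi\lambda\,\nabla\times\vec j,\qquad \lambda=\frac{gG}{c^2}>0 .
\label{eq:field}
\end{equation}
This defines the dimensionless coupling $g$. We impose no condition at infinity, so an arbitrary external or primordial field is allowed.
\item[(A3)] The field has the energy density $\Omega^2/(8\pi\lambda)$ that belongs to (\ref{eq:field}), and this energy gravitates. We use only that the field energy in a ball is at most $c^2$ times the total gravitating mass in the ball.
\end{enumerate}
The first two are the electromagnetic analogy on which \cite{Xu,CX13} base their solar dipole, Galactic background and luminosity relation. The third is not used in those papers, but it holds for an ordinary gauge field. Its normalization is not free, since the Lagrangian density $\vec j\cdot\vec A-(\nabla\times\vec A)^2/(8\pi\lambda)$, with $\vec\Omega=\nabla\times\vec A$, fixes the force, the source and the energy together.

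In section \ref{sec:prec} we derive the precession for an arbitrary field profile. We apply it to the field that the Sun generates by its motion through space, which \cite{Xu,CX13} omit.

In section \ref{sec:coupling} we obtain $g<10^{-5}$ from planetary data. The effect used is equivalent to a preferred-frame effect of Nordtvedt and Will \cite{NW}, and the limit is comparable to Iorio's limit on that effect \cite{Iorio14}. We claim no new test of preferred frames.

Section \ref{sec:mass} contains the central step, an inequality for the field at a point in terms of $g$ and the mass of a surrounding ball. Bounding a vector field by its energy density is familiar from searches for vector dark matter \cite{Graham}, and averaging a magnetostatic field over a ball is classical \cite{Jackson}. The magnetic part of a fifth force has been studied in \cite{Krause}. What is new here, to our knowledge, is the combination and the limits that follow from it. The field in the solar system turns out to be controlled by the mean density over a megaparsec, which is about $10^5$ times lower than the density near the Sun.

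Sections \ref{sec:local} and \ref{sec:galaxies} apply the inequality to the solar system, the Milky Way and the 22 galaxies. The appendices treat variants of the field equations.

\section{Precessions}
\label{sec:prec}

Consider a Kepler orbit with heliocentric position $\vec x=r\hat n$, velocity $\vec u$, semimajor axis $a$, eccentricity $e$ and mean motion $\nu$. Put $\eta=\sqrt{1-e^2}$ and $\vec h=\vec x\times\vec u$, so that $h=\nu a^2\eta$. Let $\hat p$ point to the perihelion, and let $\hat q=\hat h\times\hat p$ and $\hat t=\hat h\times\hat n$. With $f$ and $E$ the true and eccentric anomalies,
\begin{equation}
u_r=\frac{GM_\odot}{h}e\sin f,\qquad u_t=\frac{GM_\odot}{h}(1+e\cos f),\qquad
\cos E=\frac{e+\cos f}{1+e\cos f}.
\label{eq:kepler}
\end{equation}
Angle brackets denote time averages and a bar denotes an average over $f$. We will use
\begin{equation}
\Big\langle\frac{X}{r^2}\Big\rangle=\frac{\overline X}{a^2\eta},\qquad
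\overline{\Big(\frac{\cos kf}{1+e\cos f}\Big)}=\frac1\eta\Big(\frac{-e}{1+\eta}\Big)^k .
\label{eq:avg}
\end{equation}
Under a perturbing acceleration $\vec F$, the Laplace--Runge--Lenz vector $\vec u\times\vec h-GM_\odot\hat n=GM_\odot e\,\hat p$ changes at the rate $\vec F\times\vec h+\vec u\times(\vec x\times\vec F)$. The $\hat q$ component gives the rotation of the perihelion about $\hat h$, to first order in $\vec F$:
\begin{equation}
\dot\varpi=\frac{h}{GM_\odot e}\Big\langle-F_r\cos f+F_t\sin f\,\frac{2+e\cos f}{1+e\cos f}\Big\rangle .
\label{eq:gauss}
\end{equation}

\subsection{Magnetic-like force of arbitrary profile}

For $\vec F=\vec u\times\vec\Omega(\vec x)$ we have $F_r=\Omega_\perp u_t$ and $F_t=-\Omega_\perp u_r$, where $\Omega_\perp=\vec\Omega\cdot\hat h$. By (\ref{eq:kepler}),
\[
\cos f\,(1+e\cos f)+e\sin^2f\,\frac{2+e\cos f}{1+e\cos f}=e+\cos E ,
\]
and (\ref{eq:gauss}) becomes
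\begin{equation}
\dot\varpi=-\Big\langle\Omega_\perp\Big(1+\frac{\cos E}{e}\Big)\Big\rangle .
\label{eq:general}
\end{equation}
For a uniform field, $\langle\cos E\rangle=-e/2$ gives $\dot\varpi=-\Omega_\perp/2$, which is the formula of \cite{Xu}.

Because of the factor $1/e$, the variation of the field along the orbit matters even at small eccentricity. For a radial profile, insert $r=a(1-e\cos E)$ and $\nu\,dt=(1-e\cos E)\,dE$. The limit $e\to0$ is
\begin{equation}
\dot\varpi=\tfrac12\big[a\Omega_\perp'(a)-\Omega_\perp(a)\big].
\end{equation}
A dipole thus gives $-2\Omega_\perp(a)$, as in the Lense--Thirring effect. This is four times the rate used in the profile fit of \cite{Xu}.

\subsection{Uniform field}
\label{sec:larmor}

Let all bodies obey $\ddot{\vec x}_i=\vec a_i^{\,N}+\dot{\vec x}_i\times\vec\Omega$, where $\vec a_i^{\,N}$ is the Newtonian acceleration and $\vec\Omega$ is constant. In a frame rotating with angular velocity $-\vec\Omega/2$ the Coriolis force cancels the velocity-dependent term, leaving
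\begin{equation}
\ddot{\vec x}_i=\vec a_i^{\,N}+\tfrac14\,\vec\Omega\times(\vec\Omega\times\vec x_i).
\end{equation}
This is Larmor's theorem. To first order in $\Omega$ all mutual distances are Newtonian, so the field shows up only in directions relative to distant sources (see also \cite{Szapudi}). An angular accuracy of $0.1$ mas over a decade corresponds to $\Omega\approx3\times10^{-18}\ps$.

In particular, the small errors that ranging gives for individual perihelia cannot be read as limits on a uniform background.

\subsection{Field of the moving Sun}

Following \cite{Xu}, we first take the string charge to exert no Coulomb force. Velocities must then be referred to a definite frame, in which the Sun has some velocity $\vec w$. By (A2) the Sun, with spin $\vec J$, generates
\begin{equation}
\vec\Omega_\odot=\lambda M_\odot\frac{\vec w\times\hat n}{r^2}
+\frac\lambda2\,\frac{3(\vec J\cdot\hat n)\hat n-\vec J}{r^3}.
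\label{eq:sun}
\end{equation}
The first term cannot be dropped, since the Galactic field is the sum of such terms over all stars. At Mercury it is more than $10^5$ times the second.

A moving source may also induce an electric field. To allow for this we take the most general pair Lagrangian that is bilinear in the two velocities, invariant under rotations and reflections, and proportional to $1/r$:
\begin{equation}
L_{12}=\frac{Gm_1m_2}{c^2r}\big[(g+\chi)\,\vec v_1\cdot\vec v_2-\chi\,(\vec v_1\cdot\hat n)(\vec v_2\cdot\hat n)\big].
\label{eq:lag}
\end{equation}
The constant $\chi$ is left free. Appendix A treats the version with no induced field, which has no Lagrangian and is more tightly constrained.

For a planet, (\ref{eq:lag}) contributes $(\vec w+\vec u)\cdot\vec A$ per unit mass, with
\[
\vec A=\frac{GM_\odot}{c^2}\Big[\frac{g\vec w}{r}+\chi\nabla(\vec w\cdot\hat n)\Big].
\]
The curl of $\vec A$ is the first term of (\ref{eq:sun}). Thus $\vec u\cdot\vec A$ produces a magnetic force with
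$\Omega_\perp=\lambda M_\odot(w_p\sin f-w_q\cos f)/r^2$, where $w_p=\vec w\cdot\hat p$ and $w_q=\vec w\cdot\hat q$. From $e\cos E=1-\eta^2/(1+e\cos f)$ and (\ref{eq:avg}) we get $\overline{\cos f\cos E}=\eta/(1+\eta)$. Equation (\ref{eq:general}) then gives the rate $gP$, where
\begin{equation}
P=\frac{GM_\odot\,w_q}{c^2a^2e(1+\eta)} .
\label{eq:P}
\end{equation}

The term $\vec w\cdot\vec A$ rescales $GM_\odot$ and adds the potential $\chi GM_\odot(\vec w\cdot\hat n)^2/(c^2r)$. For this potential $r^2F_r$ and $r^2F_t$ contain only even harmonics of $f$, and
\[
r^2F_t=\frac{\chi GM_\odot}{c^2}\big[(w_p^2-w_q^2)\sin2f-2w_pw_q\cos2f\big].
\]
The only average that survives in (\ref{eq:gauss}) is that of $\sin f\sin2f/(1+e\cos f)$, which equals $-e/(1+\eta)^2$ by (\ref{eq:avg}). The rate is $\chi C$, where
\begin{equation}
C=-\frac{\nu\,(w_p^2-w_q^2)}{c^2(1+\eta)^2}.
\label{eq:C}
\end{equation}
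These are the preferred-frame rates of \cite{NW,Iorio14} with $\alpha_1=-2g$ and $\alpha_2=2\chi$.

\section{String coupling from precession in the solar system}
\label{sec:coupling}

We define the background $\vec\Omega_b$ as the total field minus the Biot--Savart field of the bodies of the solar system. The acceleration $\vec w\times\vec\Omega_b$ is common to all bodies and cancels in the relative motion. The anomalous precession of planet $i$ is therefore
\begin{equation}
\dot\varpi_i=gP_i+\chi C_i-\tfrac12\vec\Omega_b\cdot\hat h_i .
\label{eq:model}
\end{equation}

We consider the two natural frames. In J2000 ecliptic coordinates, $\vec w=(114.4,-38.1,213.7)\kms$ relative to the Galaxy, which corresponds to Galactic components $(11,245,7)\kms$. Relative to the microwave background, $\vec w=(-359.0,52.6,-71.5)\kms$. Table \ref{tab:planets} lists the resulting coefficients and the supplementary precessions from two ephemerides.

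\begin{table}[ht]
\centering
\begin{tabular}{l||c|c|c}
\hline
 & Venus & Earth & Mars\\ \hline
$a$ (au) & 0.72334 & 1.00000 & 1.52371\\
$e$ & 0.006777 & 0.016711 & 0.093394\\
inclination, node (deg) & 3.395, 76.68 & 0, -- & 1.850, 49.56\\
longitude of perihelion (deg) & 131.60 & 102.94 & 336.06\\ \hline
$\dot\varpi$, EPM2011 \cite{EPM} & $2.6\pm1.6$ & $0.19\pm0.19$ & $-0.020\pm0.037$\\
$\dot\varpi$, INPOP10a \cite{INPOP} & $0.2\pm1.5$ & $-0.2\pm0.9$ & $-0.04\pm0.15$\\ \hline
Galactic frame: $w_p,\ w_q$ & $-93.9,\ -52.9$ & $-62.7,\ -103.0$ & $113.4,\ 13.6$\\
\quad $P$ & $-3.20\times10^5$ & $-1.32\times10^5$ & $1.35\times10^3$\\
\quad $C$ & $-3.53\times10^3$ & $2.40\times10^3$ & $-2.44\times10^3$\\
\quad weight $k$ & 1 & $0.226$ & $-1.226$\\ \hline
CMB frame: $w_p,\ w_q$ & $273.7,\ 230.8$ & $131.6,\ 338.1$ & $-347.1,\ -98.3$\\
\quad $P$ & $1.40\times10^6$ & $4.35\times10^5$ & $-9.76\times10^3$\\
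\quad $C$ & $-1.27\times10^4$ & $3.50\times10^4$ & $-2.13\times10^4$\\
\quad weight $k$ & 1 & $-0.153$ & $-0.847$\\ \hline
\end{tabular}
\caption{Planetary data and the coefficients (\ref{eq:P}) and (\ref{eq:C}). Velocities are in km/s and rates in mas per century, with $1\ \mathrm{mas/cy}=1.536\times10^{-18}\ps$.}
\label{tab:planets}
\end{table}

The weights in the table satisfy $\sum k_i=0$ and $\sum k_iC_i=0$. They remove $\chi$ and any precession common to the three planets. The sum $\sum k_iP_i$ is $-3.52\times10^5$ mas/cy in the Galactic frame and $1.34\times10^6$ mas/cy in the CMB frame. Dividing $\sum k_i\dot\varpi_i$ by it gives
\begin{equation}
\begin{array}{l|cc}
10^6g & \text{EPM2011} & \text{INPOP10a}\\ \hline
\text{Galactic frame} & -7.6\pm4.6 & -0.6\pm4.3\\
\text{CMB frame} & 1.9\pm1.2 & 0.2\pm1.1
\end{array}
\end{equation}
The errors are added in quadrature and are dominated by Venus. To be conservative we replace negative central values by zero before adding $2\sigma$. All four entries then give $g\le9.2\times10^{-6}$.

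The background is not removed exactly, because the orbits are inclined. Since $|\sum k_i\hat h_i|<0.1$, it shifts the estimate of $g$ by less than $10^{11}\,\mathrm{s}\times|\vec\Omega_b|$. Inequality (\ref{eq:gform}) below then gives
$g\le9.2\times10^{-6}+1.2\times10^{-6}\sqrt g+6\times10^{-9}g$, and hence
\begin{equation}
g<10^{-5}.
\label{eq:g}
\end{equation}

Like \cite{Xu}, we use published supplementary rates and do not refit the ephemerides. We identify those rates with rotation about $\hat h$. A different convention for the longitude of perihelion adds part of the tilt rate of the orbit. In the $g$ term this is suppressed by $e^2$. In the $\chi$ term it would spoil the exact cancellation, but $\chi$ is independently limited to the $10^{-7}$ level \cite{Nordtvedt87}.

Two published results check (\ref{eq:g}) in the CMB frame. The planetary value $\alpha_1=(-1\pm6)\times10^{-6}$ of \cite{Iorio14} implies $g<6.5\times10^{-6}$. A direct fit to lunar laser ranging, $\alpha_1=(-8\pm9)\times10^{-5}$ \cite{LLR}, implies $g<1.3\times10^{-4}$.

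\paragraph{Lorentz-invariant version.}
Suppose instead that the field obeys the full Maxwell equations. There is then no preferred frame, but masses repel with the Coulomb force $gGm_1m_2/r^2$. If $G$ is the constant measured from orbits, the purely gravitational constant is $(1+g)G$. Light carries no charge, so its Shapiro delay is enhanced by the factor $1+g$. This is read as a post-Newtonian parameter $\gamma=1+2g$. The Cassini result $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{Cassini} gives, at $2\sigma$,
\begin{equation}
g<3.4\times10^{-5}.
\label{eq:gM}
\end{equation}

\paragraph{Dipole field alone.}
A weaker limit uses only the second term of (\ref{eq:sun}), applied to the Earth. That term is $-g/4$ times the Lense--Thirring field $2G[\vec J-3(\vec J\cdot\hat n)\hat n]/(c^2r^3)$. The measured frame dragging is $0.991\pm0.02$ times the relativistic value \cite{LARES}, so $g<0.2$.

\section{Field strength from the enclosed mass}
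\label{sec:mass}

A small coupling does not by itself limit a field of external origin. It does make a given $\Omega$ expensive in energy. We now show that the cost cannot be avoided by concentrating the field near the observer.

Let $B$ be the ball of radius $R$ about any point $\vec x_0$. Let $V=4\pi R^3/3$ be its volume and $M$ its total gravitating mass. Write $\vec y=\vec x-\vec x_0$ and $s=|\vec y|$. We claim that \emph{every smooth field satisfying (A2) and (A3) in $B$ obeys}
\begin{equation}
|\vec\Omega(\vec x_0)|\le\sqrt{\frac{6gGM}{R^3}}+\frac{gG}{c^2}\int_B\frac{|\vec j|}{s^2}\,d^3y .
\label{eq:main}
\end{equation}
No symmetry is assumed, and nothing is assumed about sources outside $B$.

To prove it, define
\begin{equation}
K(s)=\frac1s-\frac{3}{2R}+\frac{s^2}{2R^3}\quad(s\le R),\qquad K(s)=0\quad(s>R).
\label{eq:K}
\end{equation}
Both $K$ and $K'$ vanish at $s=R$. Hence $-\nabla^2K=4\pi[\delta^3(\vec y)-\mathbf 1_B/V]$, with no surface term. Multiply (\ref{eq:field}) by $K$ and integrate by parts, twice on the left and once on the right. Using $\nabla K=-(1-s^3/R^3)\,\vec y/s^3$, we obtain the exact identity
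\begin{equation}
\vec\Omega(\vec x_0)=\frac1V\int_B\vec\Omega\,d^3y
+\lambda\int_B\Big(1-\frac{s^3}{R^3}\Big)\frac{\vec y\times\vec j}{s^3}\,d^3y .
\label{eq:identity}
\end{equation}
The second term is bounded by the second term of (\ref{eq:main}). For the first, the Cauchy--Schwarz inequality and (A3) give
\begin{equation}
\Big|\frac1V\int_B\vec\Omega\,d^3y\Big|^2\le\frac1V\int_B\Omega^2\,d^3y
\le\frac{8\pi\lambda Mc^2}{V}=\frac{6gGM}{R^3}.
\label{eq:CS}
\end{equation}
This proves (\ref{eq:main}). The constant 6 cannot be lowered under these assumptions, because a uniform field with $\vec j=0$ and energy $Mc^2$ gives equality.

We also need an estimate of the matter term. Let $\rho$ be the matter density and $m(s)$ the mass of matter within distance $s$ of $\vec x_0$. Suppose that
\begin{equation}
|\vec j|\le\rho v_m,\qquad m(s)\le m_*(s)=\min\Big(\frac{4\pi}{3}\rho_0s^3,\ \frac{v_1^2s}{G}\Big)
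\label{eq:envelope}
\end{equation}
for some constants $v_m$, $\rho_0$ and $v_1$. Since $m_*$ is increasing,
\[
\int_0^R\frac{dm}{s^2}=\frac{m(R)}{R^2}+2\int_0^R\frac{m}{s^3}\,ds\le2\int_0^\infty\frac{m_*}{s^3}\,ds .
\]
Each of the two branches of $m_*$ contributes $(v_1/G)\sqrt{4\pi G\rho_0/3}$ to $\int m_*s^{-3}ds$. Therefore
\begin{equation}
\frac{gG}{c^2}\int_B\frac{|\vec j|}{s^2}\,d^3y\le4g\,\frac{v_mv_1}{c^2}\sqrt{\frac{4\pi G\rho_0}{3}} .
\label{eq:matter}
\end{equation}
This also bounds the Biot--Savart field of the matter in $B$, without any use of (A3).

In the Lorentz-invariant version, (\ref{eq:field}) presumes a static field, as the rotation curve fits do. Appendix B extends (\ref{eq:main}) to time-dependent fields and to fields of finite range.

\section{$\Omega$ in the solar system and the Milky Way}
\label{sec:local}

Take $\vec x_0$ in the planetary system and $R=1$ Mpc. In the last term of (\ref{eq:identity}), the bodies of the solar system contribute their Biot--Savart field, up to a remainder of order $g\times10^{-45}\ps$. Moving this contribution to the left, we see that (\ref{eq:main}) holds for $\vec\Omega_b$, with $\vec j$ restricted to matter outside the solar system.

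The Hubble flow between 0.7 and 3 Mpc gives a Local Group mass of $(1.9\pm0.2)\times10^{12}M_\odot$, while the timing argument gives up to about $5\times10^{12}M_\odot$ \cite{LG}. We adopt
\begin{equation}
M\le5\times10^{12}M_\odot,\qquad GM/R^3\le2.26\times10^{-35}\,\mathrm{s}^{-2}.
\label{eq:M}
\end{equation}
These masses are derived from Newtonian dynamics, but the string force cannot conceal a larger one. By (\ref{eq:CS}), its root mean square on a galaxy of speed $v$ is at most a fraction $\sqrt{6g}\,v/\sqrt{GM/R}$ of $GM/R^2$. For any $M$ above (\ref{eq:M}) and $v\le300\kms$, this fraction is below 3\% under either (\ref{eq:g}) or (\ref{eq:gM}).

In (\ref{eq:envelope}) we take $\rho_0=1\,M_\odot/\mathrm{pc}^3$, about ten times the density of the solar neighbourhood. We take $v_1=300\kms$, which allows $1.7\times10^{11}M_\odot$ within 8 kpc of the Sun, and $v_m=1000\kms$. Then
\begin{equation}
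|\vec\Omega_b|\le\big(1.17\times10^{-17}\sqrt g+6\times10^{-20}g\big)\ps .
\label{eq:gform}
\end{equation}
With (\ref{eq:g}) we arrive at the main result,
\begin{equation}
|\vec\Omega_b|<4\times10^{-20}\ps .
\label{eq:result}
\end{equation}

This limit covers all three components. It is 250 times below the limit of \cite{Xu} and about 50 times below the best single-component limit of \cite{Iorio10}. It is also below the $3\times10^{-19}\ps$ that one would get by disregarding section \ref{sec:larmor} and inserting the EPM2011 rate for Mars in $\dot\varpi=-\Omega_\perp/2$. It depends on $g$ and $M$ only through $\sqrt{gM}$. Table \ref{tab:inputs} shows the result for each limit on the coupling.

\begin{table}[ht]
\centering
\begin{tabular}{l|l||c|c}
\hline
Interaction used & Data & $g<$ & $|\vec\Omega_b|<$ (s$^{-1}$)\\ \hline
no Coulomb force & planetary precession & $10^{-5}$ & $4\times10^{-20}$\\
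no Coulomb force & lunar ranging & $1.3\times10^{-4}$ & $1.4\times10^{-19}$\\
Lorentz invariant & Cassini & $3.4\times10^{-5}$ & $7\times10^{-20}$\\
dipole term alone & frame dragging & $0.2$ & $5.3\times10^{-18}$\\ \hline
\end{tabular}
\caption{The limit (\ref{eq:gform}) for the different determinations of $g$.}
\label{tab:inputs}
\end{table}

The two components fitted in \cite{Xu} are limited much more strongly. By (\ref{eq:matter}) and (\ref{eq:g}), the field generated at the Sun by the matter of the Milky Way is below $6\times10^{-25}\ps$. This is more than five orders of magnitude below the fitted background. With $J=1.9\times10^{41}\,\mathrm{kg\,m^2/s}$, the solar dipole at Mercury is
\begin{equation}
\frac{\lambda J}{2a^3}=3.6\times10^{-19}g\ps<4\times10^{-24}\ps ,
\end{equation}
against a fitted value of $1.1\times10^{-17}\ps$. The remaining solar contribution, the first term of (\ref{eq:sun}), is below $2.5\times10^{-19}(\mathrm{au}/r)^2\ps$.

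To sustain the rotation of the Milky Way, the field at the Sun would have to be a sizeable fraction of $v/r=8.5\times10^{-16}\ps$ \cite{Xu}. By (\ref{eq:result}) it supplies less than $5\times10^{-5}$ of the Sun's centripetal acceleration. Conversely, a field of $8.5\times10^{-16}\ps$ would have a mass density $\Omega^2/(8\pi gG)$ above $600\,M_\odot/\mathrm{pc}^3$, far more than the dark matter it was meant to replace.

\section{$\Omega$ in the 22 galaxies}
\label{sec:galaxies}

By (A1) and (A2), the coupling measured in the solar system applies to every galaxy. The fits of \cite{CX08,CX13} take the field to be constant across each galaxy. Suppose it is uniform within a ball of radius $r$ about the centre, and write the enclosed mass as $\kappa v^2r/G$. Here $v$ is the rotation speed and $\kappa$ is a geometric factor of order one. Then (\ref{eq:CS}) gives
\begin{equation}
\frac{|\Omega|\,v}{v^2/r}\le\sqrt{6\kappa g}<0.008\sqrt\kappa .
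\end{equation}
The rotation curve itself thus limits the string force to about one percent of the centripetal force.

Inequality (\ref{eq:main}) removes the assumption of uniformity. Take $\vec x_0$ at a point of the disk outside the nucleus, and $R=1$ Mpc. To cover any environment of these galaxies, allow the mass of a rich cluster, $M=10^{15}M_\odot$. For the smoothed matter distribution allow $\rho_0=100\,M_\odot/\mathrm{pc}^3$, $v_1=2100\kms$ and $v_m=3000\kms$. Then
\begin{equation}
|\vec\Omega|\le\big(1.65\times10^{-16}\sqrt g+1.3\times10^{-17}g\big)\ps<10^{-18}\ps
\label{eq:gal}
\end{equation}
under either (\ref{eq:g}) or (\ref{eq:gM}). The 22 fitted values exceed this by factors of at least 6 and up to $10^3$. For a galaxy in a group like ours, the limit is a further 14 times smaller.

The circular speed obeys $v^2=v_N^2\pm|\Omega_\perp|rv$, where $v_N$ is its Newtonian value. The field therefore changes it by about $|\Omega_\perp|r/2$. Under (\ref{eq:gal}) this is less than $0.5\kms$ out to 30 kpc.

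\section{Summary}

Planetary ranging is insensitive to a uniform string field, but it is very sensitive to the field of the moving Sun, and so it limits the coupling. Inequality (\ref{eq:main}) turns that limit into a limit on the field at any point, whatever produced the field. Table \ref{tab:summary} compares the outcome with the earlier analysis. Under (A1)--(A3), the string gauge field cannot account for galaxy rotation curves.

\begin{table}[ht]
\centering
\begin{tabular}{l||c|c|c}
\hline
 & Ref.~\cite{Xu} & No Coulomb force & Lorentz invariant\\ \hline
Solar system background & $\lesssim10^{-17}$ & $<4\times10^{-20}$ & $<7\times10^{-20}$\\
Part due to the Milky Way & $2\times10^{-19}$ (fit) & $<6\times10^{-25}$ & $<3\times10^{-24}$\\
Solar dipole at Mercury & $1.1\times10^{-17}$ (fit) & $<4\times10^{-24}$ & $<2\times10^{-23}$\\
22 galaxies & $6\times10^{-18}$ to $10^{-15}$ & $<6\times10^{-19}$ & $<10^{-18}$\\ \hline
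\end{tabular}
\caption{Field strengths $|\Omega|$ in s$^{-1}$. The last two columns are the limits of this paper.}
\label{tab:summary}
\end{table}

The first and last rows of the table require (A3), which the direct limits of \cite{Xu,Iorio10} do not. They do not apply to a field of negative energy, or to a rotation of inertial frames that is part of the metric. Nonlinear field equations with screening are also outside the argument. Additional long-range fields could change the limit on $g$, in which case (\ref{eq:gform}) should be used with the new value.

\section*{Appendix A: Magnetic force without induction}

Suppose that $\vec v\times\vec\Omega$ is the entire string force, even for moving sources. For two mass elements with separation $\vec d=\vec x_1-\vec x_2$, the mutual forces then add up to
\begin{equation}
\vec F_{12}+\vec F_{21}=\frac{\lambda m_1m_2}{d^3}\big[\vec v_2(\vec v_1\cdot\vec d)-\vec v_1(\vec v_2\cdot\vec d)\big].
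\end{equation}
Model the Sun as a rigidly rotating sphere, with $\vec v_i=\vec w+\vec\omega\times\vec x_i$. Then $\vec v_1\cdot\vec d=\vec v_2\cdot\vec d$, and the bracket equals $-(\vec v_1\cdot\vec d)\,\vec\omega\times\vec d$. The part independent of $\vec w$ cancels under inversion through the centre. Spherical symmetry gives $\sum_{\rm pairs}Gm_1m_2d_id_j/d^3=|U|\delta_{ij}/3$, where $U$ is the gravitational self-energy. The Sun therefore has the self-acceleration $-\vec F$, where
\begin{equation}
\vec F=\frac g3\,\frac{|U|}{M_\odot c^2}\,\vec\omega\times\vec w .
\end{equation}
This has the form of the $\alpha_3$ effect of \cite{NW}.

Relative to the Sun, each planet feels the constant acceleration $\vec F$. Since $\langle x_iu_j\rangle=\frac12\epsilon_{ijk}h_k$, the Laplace--Runge--Lenz vector changes at the mean rate $\frac32\vec F\times\vec h$, and
\begin{equation}
\dot\varpi=-\frac{3\eta\,\vec F\cdot\hat p}{2\nu ae}.
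\end{equation}
We take $|U|/M_\odot c^2=3.5\times10^{-6}$ and $\vec\omega=2.7\times10^{-6}\,(0.122,-0.031,0.992)\ps$. The rate for the Earth minus that for Mars is then $-4.9\times10^8g$ mas/cy in the Galactic frame and $2.2\times10^9g$ mas/cy in the CMB frame. The direct effects of (\ref{eq:sun}) are more than a thousand times smaller. Either data set in table \ref{tab:planets} gives $g<5\times10^{-9}$, so (\ref{eq:g}) holds with a wide margin.

\section*{Appendix B: Finite range and time dependence}

\paragraph{Finite range.}
Let $(\nabla^2-\mu^2)\vec\Omega=-4\pi\lambda\nabla\times\vec j$. For $\ell\le R$ put $K_\ell(s)=\sinh\mu(\ell-s)/(s\sinh\mu\ell)$. Green's identity on the ball $s<\ell$ gives
\[
\vec\Omega(\vec x_0)=\frac{\mu\ell}{\sinh\mu\ell}\,\vec\Omega_\ell-\lambda\int_{s<\ell}\nabla K_\ell\times\vec j\,d^3y ,
\]
where $\vec\Omega_\ell$ is the mean over the sphere $s=\ell$. The prefactor is at most one. By the addition formula for $\sinh$,
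\[
s^2|K_\ell'|=\frac{\sinh\mu(\ell-s)+\mu s\cosh\mu(\ell-s)}{\sinh\mu\ell}\le1 .
\]
Take absolute values, average with weight $3\ell^2d\ell/R^3$, and apply the Cauchy--Schwarz inequality as in (\ref{eq:CS}). This gives (\ref{eq:main}) unchanged. The numerical limits carry over whenever the interaction at planetary distances has one of the forms used above.

\paragraph{Time dependence.}
Let $(\partial_\tau^2-\nabla^2)\vec\Omega=4\pi\lambda\nabla\times\vec j$, with $\tau=ct$. Differentiating in the null coordinates $s\pm\tau$ gives
\[
(\partial_\tau^2-\nabla^2)\frac{\mathbf 1_{s+|\tau|<\ell}}{s}
=4\pi\delta^3(\vec y)\,\mathbf 1_{|\tau|<\ell}-\frac2\ell\,\delta(\tau)\,\delta(s-\ell).
\]
Multiply by $3\ell/(2R^3)$ and integrate over $0<\ell<R$. The function being differentiated becomes $\mathcal K=3[R^2-(s+|\tau|)^2]_+/(4R^3s)$. Pairing the result with $\vec\Omega$ gives
\[
\frac{3}{4R^3}\int_{-R}^R(R^2-\tau^2)\,\vec\Omega(\vec x_0,\tau)\,d\tau
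=\frac1V\int_B\vec\Omega\big|_{\tau=0}\,d^3y-\lambda\iint\nabla\mathcal K\times\vec j\,d^3y\,d\tau .
\]
The kernel $\mathcal K$ decreases with $s$, and its integral over $\tau$ is the function $K$ of (\ref{eq:K}). Hence $\int|\nabla\mathcal K|\,d\tau=|K'|\le s^{-2}$.

Inequality (\ref{eq:main}) therefore holds for the weighted time average on the left, with the smoothed current $|\vec j|$ replaced by its maximum over $|t|<R/c$. For $R=1$ Mpc the average extends over $\pm3.3$ Myr, which is short compared with a galactic rotation period.

\begin{thebibliography}{99}
\bibitem{CKS} Y.-K. E. Cheung, K. Savvidy and H.-C. Kao, \emph{Galaxy rotation curves from string theory}, preprint (2007).
\bibitem{CX08} Y.-K. E. Cheung and F. Xu, \emph{Fitting the galaxy rotation curves: strings versus NFW profile}, preprint (2008).
\bibitem{Xu} F. Xu, \emph{Constraining string gauge field by planet perihelion precession and galaxy rotation curves}, arXiv:1012.0988 (2010).
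\bibitem{CX13} Y.-K. E. Cheung and F. Xu, Astrophys. J. \textbf{774}, 65 (2013), arXiv:1108.5459.
\bibitem{Iorio10} L. Iorio, \emph{Solar system constraints on planetary Coriolis-type effects induced by rotation of distant masses}, arXiv:1004.1798 (2010).
\bibitem{NW} K. Nordtvedt and C. M. Will, Astrophys. J. \textbf{177}, 775 (1972).
\bibitem{Iorio14} L. Iorio, \emph{Constraining the preferred-frame $\alpha_1$, $\alpha_2$ parameters from Solar System planetary precessions}, arXiv:1210.3026.
\bibitem{Graham} P. W. Graham, D. E. Kaplan, J. Mardon, S. Rajendran and W. A. Terrano, Phys. Rev. D \textbf{93}, 075029 (2016).
\bibitem{Jackson} J. D. Jackson, \emph{Classical Electrodynamics}, 3rd ed. (Wiley, 1999), section 5.6.
\bibitem{Krause} D. E. Krause et al., \emph{Phenomenological implications of a magnetic 5th force}, arXiv:2207.06471 (2022).
\bibitem{Szapudi} I. Szapudi, \emph{Constraining Mach's principle with high precision astrometry}, arXiv:2105.05337 (2021).
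\bibitem{EPM} E. V. Pitjeva and N. P. Pitjev, Mon. Not. R. Astron. Soc. \textbf{432}, 3431 (2013), arXiv:1306.3043, table 4.
\bibitem{INPOP} A. Fienga et al., Celest. Mech. Dyn. Astron. \textbf{111}, 363 (2011); values as listed in table 1 of \cite{Iorio14}.
\bibitem{Nordtvedt87} K. Nordtvedt, Astrophys. J. \textbf{320}, 871 (1987).
\bibitem{LLR} J. M\"uller, K. Nordtvedt and D. Vokrouhlick\'y, Phys. Rev. D \textbf{54}, R5927 (1996).
\bibitem{Cassini} B. Bertotti, L. Iess and P. Tortora, Nature \textbf{425}, 374 (2003).
\bibitem{LARES} I. Ciufolini et al., Eur. Phys. J. C \textbf{79}, 872 (2019).
\bibitem{LG} I. D. Karachentsev, O. G. Kashibadze, D. I. Makarov and R. B. Tully, Mon. Not. R. Astron. Soc. \textbf{393}, 1265 (2009), arXiv:0811.4610.
\end{thebibliography}

\end{document}
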